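\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{cons}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B_0}
\newcommand{\Ed}{\mathcal E^\dagger}
\newcommand{\En}{\mathcal E^{\dagger,\mathrm{nr}}}
\newcommand{\Kn}{K^{\mathrm{nr}}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bB}{\mathbf B^{\phi,\nabla}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\nil}{\mathrm{nil}}
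\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\lb}{(\!(}
\newcommand{\rb}{)\!)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\kot}{kot}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Rep}{\mathbf{Rep}}

\title{The $p$-adic local monodromy theorem for arbitrary algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an algebraic group over a $p$-adic field, not assumed to be reductive, connected or affine. We show that every $G$-$(\phi,\nabla)$-module over the Robba ring acquires a constant normal form over a finite separable extension of the residual Laurent series field. We determine all the extensions for which this happens: their least degree is the order of the image of inertia. We then classify $G$-$(\phi,\nabla)$-modules by their monodromy data and show that they all descend to the bounded Robba ring. For affine $G$ we give an explicit criterion for a datum to occur. This extends and sharpens a theorem of S.~Ye for connected reductive groups.
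\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$ with residue field $\mathbb F_q$, and let $K$ be a complete unramified extension of $F$ with perfect residue field $\kappa$ (see Hypothesis~\ref{H}). Put $k=\kappa\lb t\rb$. The \emph{Robba ring} $\cR$ consists of the germs of $K$-analytic functions on the annuli $\alpha\le|t|<1$. We equip it with $\partial=d/dt$ and an absolute Frobenius lift $\phi$, and we put
\[\mu=\partial(\phi(t)),\qquad \ell=\log(\phi(t)/t^q).\]
Each finite separable extension $L/k$ determines a finite \'etale extension $\cR_L$ of $\cR$. Its field of constants $K_L$ is unramified over $K$. By the \emph{$p$-adic local monodromy theorem} ($p$LMT) of Andr\'e~\cite{andre}, Kedlaya~\cite{ked} and Mebkhout~\cite{meb}, a differential module over $\cR$ with a Frobenius structure becomes unipotent over some $\cR_L$.

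Let $G$ be an algebraic $F$-group with Lie algebra $\fg$. A \emph{$G$-$(\phi,\nabla)$-module} over $\cR$ is a pair $(g,X)\in G(\cR)\times\fg_\cR$ such that
\[X=\Gamma_g(\mu\phi(X)),\qquad\text{where}\quad \Gamma_y(Y)=\Ad(y)Y-\dlog(y).\]
These objects were introduced for affine $G$ by Ye~\cite{ye}, who identified them with certain tensor functors on $\Rep_F(G)$. The main theorem of \cite{ye} concerns connected reductive $G$. It provides some $L$ and some $b\in G(\cR_L)$ for which $\Gamma_b(X)$ lies in the nilpotent Lie algebra attached to the slope filtration (see \S\ref{S:slopes}). We ask for which groups such a theorem holds, which fields $L$ can be used, and which monodromy can occur.

Our first result answers the first two questions. Write $\cG=\Gal(k^{\mathrm{sep}}/k)$, let $I\supset I^+$ be its inertia and wild inertia subgroups, and let $I_L$ be the inertia group of $L$.

\begin{thm}[Theorem~\ref{T:mono}]\label{T:A}
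Let $G$ be any algebraic $F$-group and let $(g,X)$ be a $G$-$(\phi,\nabla)$-module over $\cR$.
\begin{itemize}
\item[(i)] There are a finite separable extension $L/k$ and an element $b\in G(\cR_L)$ such that
\[\Gamma_b(X)=N/t,\qquad bg\phi(b)^{-1}=c\exp(\ell\phi(N)),\]
where $c\in G(K_L)$, the element $N\in\fg_{K_L}$ is nilpotent, and $N=q\Ad(c)\phi(N)$.
\item[(ii)] The cocycle $r_\gamma=b\gamma(b)^{-1}$ of $\cG$ has values in $G(\Kn)$. A finite separable extension $L'/k$ can be used in (i) if and only if $r(I_{L'})=1$. The least degree of such an extension is $\#r(I)$.
\item[(iii)] If $G$ is affine and $V$ is a faithful representation, then $L'$ can be used if and only if $(V_\cR,\partial+X)$ becomes unipotent over $\cR_{L'}$.
\end{itemize}
\end{thm}

Thus keeping the gauge transformation inside $G$ costs no extension beyond the one needed for $\GL_V$, not even an extension of the constants.

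Our second result answers the third question. The triples $(c,N,r)$ are objects of a groupoid $\mathbf M(G)$ of \emph{monodromy data} (Definition~\ref{D:data}). Let $\Ed$ be the bounded Robba ring, let $\En$ be its maximal unramified extension, and let $\cT\subset\cG$ be a closed complement of $I^+$.

\begin{thm}[Theorems~\ref{T:class} and~\ref{T:crit}]\label{T:B}
For every algebraic $F$-group $G$, the functor $(g,X)\mapsto(c,N,r)$ is fully faithful. Its essential image consists of the data for which $r$ is a coboundary in $G(\En)$. In particular, every $G$-$(\phi,\nabla)$-module over $\cR$ is isomorphic to one defined over $\Ed$.

If $G$ is connected reductive, a datum occurs if and only if
\begin{itemize}
\item[(a)] the Kottwitz homomorphism vanishes on $r(I^+)$, and
\item[(b)] $r|_\cT$ is cohomologous to $\gamma\mapsto\lambda\big(t^{1/n}/\gamma(t^{1/n})\big)$ for some $n$ prime to $p$ and some cocharacter $\lambda$ of $G$ defined over $K$.
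\end{itemize}
For algebraically closed $\kappa$, these conditions amount to the vanishing of the Kottwitz homomorphism on $r(\cG)$.
\end{thm}

When $G=\GL_d$, conditions (a) and (b) always hold, and we recover the known description of $(\phi,\nabla)$-modules by Deligne modules \cite[\S3]{mar}. Some data fail to occur already for $\mathrm{PGL}_2$ (Example~\ref{E:PGL}).

Part of Theorem~\ref{T:A} is known. Andr\'e \cite[Th\'eor\`eme 7.1.1]{andre} showed that, over $\overline K$, the tannakian group of differential modules with Frobenius structure is $I\times\mathbb G_a$. For affine $G$, the normal form in (i) follows formally from this or from \cite{mar}, provided that one allows an unspecified finite extension of the constants. This is how $G$-valued local monodromy over $\overline K$ is defined by Xu--Zhu~\cite{xz} and Xu--Yi~\cite{xy}. For connected affine groups, Steinberg's theorem makes the extension unramified, as in \cite{ye}. Our contributions are the removal of this extension, the case of non-affine groups, which $\Rep_F(G)$ does not determine, and the description of the essential image.

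Our approach rests on a descent theorem for torsors (Theorem~\ref{T:descent}). Using the coverings of Katz--Gabber~\cite{katz}, lifted as in Matsuda~\cite{mat}, we extend the torsor defined by $r$ to the region $|t|\ge\alpha$. A trivialization over $\cR$ lets us glue it to a torsor on the open unit disc. The result is algebraic, hence trivial by the theorem of Raghunathan--Ramanathan~\cite{rr}. Gluing arguments of this kind are familiar from the study of torsors over regular rings; see \cite{ces}. Non-affine groups are reduced to affine subgroups by an analysis of maps from annuli to abelian varieties, which begins with an argument of Berkovich~\cite{berk} and Cherry~\cite{cherry}. Conditions (a) and (b) come from Bruhat--Tits theory and from the behaviour of the trivialization at $t=\infty$.

Section~\ref{S:pre} fixes notation and collects facts on unipotent connections. Section~\ref{S:torsors} treats torsors and makes no use of Frobenius. Both main theorems are completed in Section~\ref{S:main}.

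\section{Preliminaries}\label{S:pre}

\subsection{Notation and conventions}

An \emph{algebraic group} is a group scheme of finite type over a field of characteristic $0$. Such a group is smooth and quasi-projective. We use the theorems of Chevalley and Rosenlicht \cite[Chapter 8]{milne}: if $G$ is connected, it has a connected affine normal subgroup $G_\aff$ such that $G/G_\aff$ is an abelian variety, and the centre of $G$ maps onto this quotient. An element $N\in\Lie G$ is \emph{nilpotent} if it is tangent to a homomorphism $\mathbb G_a\to G$, which we write $x\mapsto\exp(xN)$. For affine groups we use tannakian duality as in \cite{dm}.

Cocycles are continuous and satisfy $r_{\gamma\delta}=r_\gamma\gamma(r_\delta)$. A cocycle \emph{splits} in a group if $r_\gamma=b\gamma(b)^{-1}$ for an element $b$ of that group. Torsors on analytic spaces are taken for the \'etale topology.

\begin{hyp}\label{H}
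The field $F$ is finite over $\mathbb Q_p$, with uniformizer $\pi$ and residue field $\mathbb F_q$. The field $\kappa\supseteq\mathbb F_q$ is perfect, and $K=F\otimes_{W(\mathbb F_q)}W(\kappa)$. We denote by $\phi$ the $F$-linear automorphism of $K$ induced by the $q$-power map of $\kappa$.
\end{hyp}

The projection $\cG/I^+\to\Gal(\bar\kappa/\kappa)$ has a section, given by a compatible system of roots of $t$. The projection $\cG\to\cG/I^+$ also has one, since its kernel is pro-$p$ and its target has $p$-cohomological dimension at most $1$ \cite[I.3.4, II.2.2]{serre}. We fix a closed complement $\cT$ of $I^+$ and write $\pr\colon\cG\to\cT$ for the projection.

\subsection{The Robba ring and its extensions}

For $\alpha<1$ in $|\overline K^\times|$, put
\[\sD=\{|t|<1\},\qquad \sE_\alpha=\{\alpha\le|t|<\infty\},\qquad \sA_\alpha=\sD\cap\sE_\alpha,\]
so that $\cR=\varinjlim\cO(\sA_\alpha)$. We increase $\alpha$ whenever convenient, and we write $|\cdot|_\rho$ for the Gauss norms.

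By Lazard~\cite{lazard}, vector bundles on these spaces are free and their rings of functions are B\'ezout domains. An algebraic group $G$ is affine over a projective variety. It follows that analytic maps $\sA_\alpha\to G^\an$ are the same as elements of $G(\cO(\sA_\alpha))$. The corresponding statement holds for affinoids. Each unit on $\sA_\alpha$ or $\sE_\alpha$ has the form $xt^i(1+f)$, with $x\in K^\times$ and $|f|<1$ everywhere.

The bounded elements of $\cR$ form a henselian discretely valued field $\Ed$ with residue field $k$. For $L\subset k^{\mathrm{sep}}$ finite over $k$, let $\Ed_L$ be the corresponding unramified extension and put $\cR_L=\cR\otimes_{\Ed}\Ed_L$. The unions of these rings are denoted by $\En$ and $\cB$. Let $\kappa_L$ be the residue field of $L$, and let $K_L/K$ be the unramified extension with that residue field. For a finite extension $K'/K_L$ put
\[\cR_{L,K'}=\cR_L\otimes_{K_L}K'.\]
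This is a Robba ring over $K'$ in a variable lifting a uniformizer of $L$ (see \cite{mat}). In that variable the residue of $dt/t$ is the ramification index of $L/k$, so it is non-zero.

We extend $\phi$ continuously to $\cR$ by choosing $\phi(t)\in\cO_{\Ed}$ congruent to $t^q$ modulo $\pi$. Then $\ell\in\Ed$, and
\begin{equation}\label{E:mu}
\mu/\phi(t)=q/t+\partial\ell,\qquad |\phi(f)|_{\rho^{1/q}}=|f|_\rho\quad\text{for $\rho$ near $1$}.
\end{equation}
Both $\phi$ and $\partial$ extend canonically to $\cB$, where they commute with $\cG$.

\subsection{Unipotent connections}

A differential module over a Robba ring is \emph{unipotent} if it is a successive extension of trivial ones. This property passes to sums, tensor products, duals and subquotients.

\begin{thm}[\cite{andre,ked,meb}]\label{T:pLMT}
Let $M$ be a finite free differential module over $\cR$ with $(\phi^n)^*M\cong M$ for some $n\ge1$. Then $M\otimes\cR_L$ is unipotent for some finite separable $L/k$.
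\end{thm}

Let $R=\cR_{L,K'}$, and adjoin a variable $\tau$ with $\partial\tau=1/t$. We have $R=\partial R\oplus K't^{-1}$, so induction on the degree shows that $\partial$ is surjective on $R[\tau]$. Since $1/t$ has no meromorphic primitive, the constants of the fraction field of $R[\tau]$ are $K'$. The next lemma is standard.

\begin{lem}\label{L:nil}
For a unipotent differential module $(M,\Theta)$ over $R$, put $M^\nil=\bigcup_n\ker(t\Theta)^n$. Then $M^\nil\otimes_{K'}R\cong M$, and $M\mapsto M^\nil$ is an exact tensor functor.
\end{lem}
\begin{proof}
By the surjectivity of $\partial$, the module $M[\tau]$ has a horizontal basis. An element $\sum m_i\tau^i$ is horizontal exactly when $t\Theta m_i=-(i+1)m_{i+1}$ for all $i$. Setting $\tau=0$ therefore identifies the horizontal elements with $M^\nil$. This gives the first assertion, and the second follows from it.
\end{proof}

\subsection{Gauge transformations}

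For any algebraic group $G$ we have the right logarithmic derivative $\dlog(y)=\partial(y)y^{-1}$, and
\[\Gamma_{yy'}=\Gamma_y\Gamma_{y'},\qquad \dlog\phi(y)=\mu\phi(\dlog y).\]
In any representation, $y$ is an isomorphism from $\partial+X$ to $\partial+\Gamma_y(X)$. For $G$ over $F$, we denote by $\bB(G,\cR)$ the groupoid of $G$-$(\phi,\nabla)$-modules. Its morphisms are given by the action
\[y\cdot(g,X)=\big(yg\phi(y)^{-1},\Gamma_y(X)\big),\qquad y\in G(\cR).\]
If $(g,X)$ is an object, then $(g\phi(g)\cdots\phi^{n-1}(g),X)$ is an object for $\phi^n$. In statements about $X$ alone, we may thus replace $(\phi,q)$ by $(\phi^n,q^n)$.

\begin{lem}\label{L:rigid}
Let $N,N'\in\fg_{K'}$ be nilpotent, and let $y\in G(\cR_{L,K'})$ satisfy $\Gamma_y(N/t)=N'/t$. Then $y\in G(K')$ and $N'=\Ad(y)N$.
\end{lem}
\begin{proof}
We have $\Gamma_{\exp(\tau N)}(N/t)=0$, and likewise for $N'$. Hence $y_0=\exp(\tau N')y\exp(-\tau N)$ satisfies $\dlog y_0=0$. Over the fraction field of $\cR_{L,K'}[\tau]$, the coordinates of $y_0$ in an affine chart are therefore constants. So $y_0\in G(K')$, and setting $\tau=0$ gives $y=y_0$.
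\end{proof}

\section{$G$-torsors over the Robba ring}\label{S:torsors}

In this section $G$ is an algebraic group over $K$.

\subsection{Torsors on the analytic affine line}

Let $\mathcal K_\infty$ be the field of germs of meromorphic functions at $t=\infty$, and let $H$ be an affine $K$-group. An $H$-torsor over $\mathcal K_\infty$ spreads out to an analytic torsor on a punctured neighbourhood of $\infty$. We call an analytic $H$-torsor \emph{meromorphic at $\infty$} if it is identified near $\infty$ with a torsor of this kind.

\begin{lem}\label{L:line}
\begin{itemize}
\item[(i)] Let $Q$ be an $H$-torsor on $\mathbb A^{1,\an}_K$ which is meromorphic at $\infty$ and has a $K$-point above $0$. Then $Q$ has a global section which is meromorphic at $\infty$.
\item[(ii)] If $Z$ is a commutative affine $K$-group, every $Z$-torsor on $\sE_\alpha$ can be made meromorphic at $\infty$.
\end{itemize}
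\end{lem}
\begin{proof}
(i) A vector bundle on $\mathbb A^{1,\an}$ with a $\mathcal K_\infty$-structure extends to $\mathbb P^1$ once a lattice is chosen. By GAGA, such bundles form an exact tensor category equivalent to that of algebraic vector bundles on $\mathbb A^1$. Applying this to the bundles associated with $Q$ shows that $Q$ comes from an algebraic $H$-torsor on $\mathbb A^1_K$.

The finite \'etale cover $Q/H^\circ$ is constant, since the characteristic is $0$. The given point therefore reduces us to connected $H$. The theorem of Raghunathan--Ramanathan \cite{rr} (see also \cite{gille}) says that, in characteristic $0$, a torsor on $\mathbb A^1_K$ under a connected reductive group comes from $K$. Hence $Q/R_u(H)$ is trivial, and $Q$ reduces to the unipotent radical $R_u(H)$. Torsors under that group on an affine scheme are trivial.

(ii) The group $Z$ is the product of a vector group and a group of multiplicative type. Torsors under the first factor are trivial because $\sE_\alpha$ is quasi-Stein. So assume that $Z$ is of multiplicative type, and embed it in a product $S$ of Weil restrictions of $\mathbb G_m$. By Lazard's theorem, $S$-torsors on $\sE_\alpha$ are trivial. Every $Z$-torsor is thus the pullback of $S\to S/Z$ along a map from $\sE_\alpha$ to the torus $S/Z$. Such a map is meromorphic at $\infty$, by the description of units.
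\end{proof}

\subsection{Maps from annuli to abelian varieties}\label{S:raynaud}

We recall Raynaud's uniformization \cite{bl}. After a finite extension of the base field, an abelian variety $A$ has split semistable reduction. Then $A^\an=\tilde A^\an/\Lambda$, where $\Lambda$ is a constant lattice and $\tilde A$ is an extension of an abelian variety $B$ with good reduction by a split torus $T$. This extension is defined over the valuation ring, and $\tilde A^\an\to A^\an$ is a topological covering of Berkovich spaces.

Let $\hat A\subset\tilde A^\an$ be the residue class of the origin. It is an open unit polydisc, and its group law is given by power series with integral coefficients. We use the same letter for a map to $\tilde A^\an$ and for its projection to $A^\an$.

\begin{lem}\label{L:cousin}
Let $A$ be an abelian variety over a finite extension $K'$ of $K$, and let $a\colon\sA_\alpha\to A^\an$ be an analytic map over $K'$.
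\begin{itemize}
\item[(i)] Suppose that $A$ has split semistable reduction and that $\sA_\alpha(K')\ne\emptyset$. Then
\[a=a_0+\chi(t)+a_1+a_2,\]
where $a_0\in A(K')$, $\chi$ is a cocharacter of $T$, the map $a_1\colon\sD\to\hat A$ vanishes at $0$, and $a_2$ maps $\sE_\alpha\cup\{\infty\}$ to $\hat A$.
\item[(ii)] Without these assumptions, $a=a_++a_-$ for maps $a_+\colon\sD\to A^\an$ and $a_-\colon\sE_\alpha\to A^\an$ over $K'$ with $a_+(0)=0$.
\end{itemize}
\end{lem}
\begin{proof}
(i) After a translation, $a$ vanishes at a rational point. The annulus is simply connected, so $a$ has a lift to $\tilde A^\an$ vanishing at that point.

Consider the induced map to $B^\an$ over a completed algebraic closure (cf.\ \cite[\S4.5]{berk} and \cite{cherry}). At each point of the annulus, the reduction of the completed residue field is $\bar\kappa$ or a rational function field over $\bar\kappa$. The reduction of $B$ contains no rational curve. Each point therefore maps into the residue class of a closed point. These classes are open and disjoint, so the whole image lies in the class of the origin.

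Over that class the $T$-torsor $\tilde A\to B$ has an integral section through the origin. The description of units now gives $a=a_0+\chi(t)+y$ with $y\colon\sA_\alpha\to\hat A$.

Let $\|\cdot\|$ be the supremum norm of the coordinates of a map to $\hat A$. Let $y^+$ and $y^-$ be obtained by keeping, in each coordinate of $y$, the terms with exponents $>0$ and $\le0$ respectively. Then $y^+$ has coordinates in $t\cO_{K'}[[t]]$, and $\|y^-\|=|y^-|_\alpha<1$. With differences taken in the group $\hat A$, integrality of the group law gives
\[\|y-y^+\|\le\|y^-\|,\qquad \|y-y^+-y^-\|\le\|y\|^2.\]
The first inequality reduces us to the case $\|y\|<1$. Since $\|y^\pm\|\le\|y\|$, iterating the second produces convergent sums $a_1$ and $a_2$ with $y=a_1+a_2$.

(ii) Apply (i) over a finite Galois extension and put $a_+=a_1$. The Laurent series $\dlog a_+$ is the part of $\dlog a$ with exponents $\ge0$. Together with $a_+(0)=0$, this determines $a_+$. Hence $a_+$ is Galois invariant, and so is $a_-=a_0+\chi(t)+a_2$.
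\end{proof}

\subsection{A descent theorem}

Call a finite Galois extension $L/k$ \emph{adapted} if its maximal tame subextension is $\kappa_L\lb w\rb$ with $w^n=t$. Adapted extensions are cofinal, and $k$ itself is adapted.

\begin{cons}[cf.\ \cite{mat}]\label{C:KG}
Let $L$ be adapted. By \cite[\S1.4]{katz}, base change is an equivalence between finite \'etale covers with $p$-group monodromy over $\kappa_L[w^{-1}]$ and over $\kappa_L\lb w\rb$. Thus $L$ comes from a finite \'etale $\kappa_L[w^{-1}]$-algebra with an action of $\Gal(L/k)$.

This algebra lifts, with its action, to the weak completion of $\cO_{K_L}[w^{-1}]$, which is henselian along $\pi$. After inverting $p$, the lift is defined on a disc $|w^{-1}|\le\alpha^{-1/n}$. Removing the fibre at infinity, we obtain a finite \'etale Galois cover $Y_L\to\sE_\alpha$. It extends to a finite cover over $\infty$, and its base change to $\Ed$ is $\Ed_L$.

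For a finite Galois extension $K'/K$ containing $K_L$, put $Y=Y_L\otimes_{K_L}K'$. Let $\Delta$ be the Galois group of $Y\to\sE_\alpha$. It is also the Galois group of $\cR_{L,K'}$ over $\cR$.
\end{cons}

\begin{thm}\label{T:descent}
Let $r\colon\Delta\to G(K')$ be a cocycle which splits in $G(\cR_{L,K'})$. Then, for $\alpha$ near $1$, there is an analytic map $\beta\colon Y\to G^\an$ with $r_\gamma=\beta\gamma(\beta)^{-1}$. If $G$ is affine, $\beta$ can be chosen meromorphic above $\infty$.
\end{thm}
\begin{proof}
For $U$ \'etale over $\sE_\alpha$, let $P(U)$ be the set of maps $\beta\colon Y\times_{\sE_\alpha}U\to G^\an$ with $\beta=r_\gamma\gamma(\beta)$ for all $\gamma$. Then $P$ is a right $G$-torsor. By assumption it has a section $b$ over $\sA_\alpha$, and we want a section over $\sE_\alpha$.

Suppose first that $G$ is affine. Then $P$ is meromorphic at $\infty$, because $Y$ extends to a finite cover there. Use $b$ to glue $P$ to the trivial torsor on $\sD$, and apply Lemma~\ref{L:line}(i).

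Now let $G$ be arbitrary. The isomorphism class of $P$ is unchanged if we enlarge $K'$. It is also unchanged if we replace $(b,r_\gamma)$ by $(x^{-1}b,\,x^{-1}r_\gamma\gamma(x))$ with $x\in G(K')$.

\emph{Step 1: we move $r$ into an affine subgroup.} Since $K'$ is algebraically closed in $\cR_{L,K'}$, the image of $b$ in $\pi_0(G)$ is constant. By the two operations above we may assume that $b$, and hence $r$, has values in $G^\circ$. So we may assume that $G$ is connected.

Put $A_0=G/G_\aff$. The class of $r$ in $H^1(\Delta,A_0(K'))$ is killed by $m=\#\Delta$. Since $A_0(\overline K)$ is divisible, the same operations make the image of $r$ lie in $A_0[m]$. Let $H$ be the inverse image of $A_0[m]$ in $G$. It is affine and normal, it contains the values of $r$, and $A=G/H$ is an abelian variety. The image $\bar b$ of $b$ in $A$ is $\Delta$-invariant, so $\bar b\in A(\cR)$. Write $\bar b=a_++a_-$ as in Lemma~\ref{L:cousin}(ii).

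\emph{Step 2: we glue two $H$-torsors.} Let $Q_-\subset P$ be the $H$-torsor of sections whose image in $A$ is $a_-$. Let $Q_+$ be the $H$-torsor on $\sD$ of lifts of $-a_+$ to $G$. It has a $K$-point above $0$. Over $\sA_\alpha$, left multiplication by $b$ is an isomorphism $Q_+\to Q_-$. We obtain an $H$-torsor $Q$ on $\mathbb A^{1,\an}$.

It remains to examine $Q_-$ at $\infty$. Let $C$ be the centre of $G$ and put $Z=C\cap H$, so that $C/Z=A$. The $H$-torsor $Q_0\subset P$ of sections with image $0$ is meromorphic at $\infty$, as in the affine case. So is the $Z$-torsor $Q_1$ of lifts of $a_-$ to $C$, by Lemma~\ref{L:line}(ii). Multiplication identifies the contracted product $Q_0\times^ZQ_1$ with $Q_-$. Hence $Q$ is meromorphic at $\infty$. By Lemma~\ref{L:line}(i) it has a section, which restricts to a section of $Q_-\subset P$.
\end{proof}

\begin{cor}\label{C:descent}
\begin{itemize}
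\item[(i)] Let $K'/K$ be finite Galois. A cocycle $\Gal(K'/K)\to G(K')$ which splits in $G(\cR\otimes_KK')$ splits in $G(K')$. Equivalently, a $G$-torsor over $K$ with an $\cR$-point has a $K$-point.
\item[(ii)] A cocycle $\cG\to G(\Kn)$ which splits in $G(\cB)$ splits in $G(\En)$.
\end{itemize}
\end{cor}
\begin{proof}
For (i), take $L=k$ and evaluate $\beta$ at $t=1$. For (ii), choose an adapted $L$ over which the splitting is defined, and take $K'=K_L$. Restrict $\beta$ to the affinoid above $\alpha\le|t|\le1$. The ring of this affinoid maps equivariantly to $\Ed_L$.
\end{proof}

\subsection{A splitting criterion}

Let $G$ be connected reductive. We recall three facts.
\begin{itemize}
\item The Kottwitz homomorphism $\kot$ maps $G(\Kn)$ to the coinvariants of $\pi_1(G)$ under $\Gal(\overline K/\Kn)$ \cite[\S7]{kott}. It extends to $G(\Omega)$ for $\Omega=K\otimes_{W(\kappa)}W(\bar k)$, with the same target. The extension is invariant under isometric automorphisms of $\Omega$ over $\Kn$.
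\item Let $x$ be a point of the reduced building of $G_{\Kn}$. The parahoric group scheme $\mathcal P_x$ is smooth and affine with connected fibres. Its group of $\cO_{\Kn}$-points is the stabilizer of $x$ in $\ker(\kot)$ \cite{hr}.
\item A finite $p$-subgroup of a connected reductive $\bar\kappa$-group lies in the unipotent radical of a parabolic subgroup canonically attached to it \cite{bt}. The construction iterates normalizers and unipotent radicals, so it commutes with semilinear automorphisms.
\end{itemize}

\begin{thm}\label{T:crit}
Let $G$ be connected reductive. A cocycle $r\colon\cG\to G(\Kn)$ splits in $G(\cB)$ if and only if
\begin{itemize}
\item[(a)] $\kot(r(I^+))=0$, and
\item[(b)] $r|_\cT$ is cohomologous in $G(\Kn)$ to $\gamma\mapsto\lambda(w/\gamma(w))$, where $w^n=t$ for some $n$ prime to $p$ and $\lambda\colon\mathbb G_m\to G$ is defined over $K$.
\end{itemize}
If $r$ splits, then $\kot(r(I))=0$. The converse holds when $\kappa$ is algebraically closed.
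\end{thm}
\begin{proof}
Since $I^+$ acts trivially on $\Kn$, the map $r'=r\circ\pr$ is also a cocycle.

\emph{Step 1: if $r$ splits, then $\kot(r(I))=0$.} By Corollary~\ref{C:descent}(ii), $r_\gamma=b\gamma(b)^{-1}$ with $b\in G(\En)$. Sending $t$ to its Teichm\"uller lift gives a $\cG$-equivariant embedding $\En\subset\Omega$. For $\gamma\in I$ we get $\kot(r_\gamma)=\kot(b)-\kot(\gamma b)=0$.

\emph{Step 2: if (a) holds, then $r$ and $r'$ are cohomologous in $G(\En)$.} Let $\cG$ act on $G_{\Kn}$ by $\gamma*y=r_\gamma\gamma(y)r_\gamma^{-1}$, and on the building by $x\mapsto r_\gamma\gamma(x)$. The latter action has finite orbits, so it fixes a point $x$.

The finite $p$-group $\Pi=r(I^+)$ fixes $x$. It is $*$-stable, because $\gamma*r_\delta=r_{\gamma\delta\gamma^{-1}}$ for $\delta\in I$. By (a), it lies in $\mathcal P_x(\cO_{\Kn})$. Apply the third fact to its image in the reductive quotient of the special fibre. Taking the inverse image of the unipotent radical, we obtain a $*$-stable smooth connected unipotent subgroup of the special fibre of $\mathcal P_x$ which contains the image of $\Pi$.

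Let $\mathcal U$ be the dilatation of $\mathcal P_x$ along this subgroup \cite[\S3.2]{blr}. It is a smooth affine model of $G_{\Kn}$ to which $*$ extends, and $\Pi\subset\mathcal U(\cO_{\Kn})$. Its special fibre is an extension of the chosen subgroup by a vector group, so it is connected unipotent.

Now let $\gamma$ act on $\mathcal U$ by $y\mapsto\pr(\gamma)*y=r'_\gamma\gamma(y)(r'_\gamma)^{-1}$. This descends $\mathcal U\otimes\cO_{\En}$ to a smooth affine group $\mathcal U'$ over $\cO_{\Ed}$. The elements $r_\gamma(r'_\gamma)^{-1}$ lie in $\Pi$ and form a cocycle for this action. They define a $\mathcal U'$-torsor.

The unipotent group $\mathcal U'_k$ is split over $k^{\mathrm{sep}}$, where it comes from $\bar\kappa$. It is therefore split over $k$ \cite[Theorem B.3.4]{cgp}. So the torsor has a $k$-point, and it is trivial by Hensel's lemma. This means that $r_\gamma=yr'_\gamma\gamma(y)^{-1}$ for some $y\in G(\En)$.

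\emph{Step 3: $r'$ splits if and only if (b) holds.} The cocycle in (b) is split by $\lambda(w)$. Conversely, suppose that $r'$ splits. A splitting is fixed by $I^+$, so it is defined over $\cR_L$ for some Galois extension $L=\kappa_L\lb w\rb$ with $w^n=t$. Theorem~\ref{T:descent} gives a splitting $\beta$ on the Kummer cover $Y_L$ which is meromorphic at $\infty$.

Replacing $r'$ by a cohomologous cocycle, we may assume that $\beta=1$ at $w=1$. Then $r'$ is trivial on the subgroup $\Gal(K_L/K)$ of $\Delta$ which fixes $w$. Consequently $\beta\in G(K\lb z\rb)$, where $z=1/w$. Moreover $r'_\gamma=\theta(w/\gamma(w))$ for a $K$-homomorphism $\theta\colon\boldsymbol\mu_n\to G$, and
\[\theta(\zeta)\beta(\zeta z)=\beta(z)\qquad(\zeta^n=1).\]
We must extend $\theta$ to a cocharacter.

For $V\in\Rep_K(G)$, let $\mathrm{Fil}^iV$ be the image of $V[[z]]\cap z^i\beta V[[z]]$ under evaluation at $z=0$. By the elementary divisor theorem, this filtration is compatible with tensor products. It is exact because $\Rep_K(G)$ is semisimple. An exact tensor filtration on the fibre functor of a smooth affine group is split by a cocharacter \cite[Theorem 4.15]{ziegler}. So there is a $K$-cocharacter $\lambda$ such that $\mathrm{Fil}^iV$ is the sum of its weight spaces of weight $\ge i$.

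If $v=z^i\beta v'$ with $v,v'\in V[[z]]$, then
\[\theta(\zeta)v(\zeta z)-\zeta^iv(z)=\zeta^iz^i\beta(z)\big(v'(\zeta z)-v'(z)\big)\in z^{i+1}\beta V_{K_L}[[z]].\]
Thus $\theta(\zeta)$ preserves the filtration and acts by $\zeta^i$ on its $i$-th graded piece. In other words, $\theta$ and $\lambda|_{\boldsymbol\mu_n}$ agree modulo the unipotent radical $U(\lambda)$ of the parabolic subgroup defined by $\lambda$. They are conjugate under $U(\lambda)(\overline K)$, since finite groups have no higher cohomology in characteristic $0$. Their transporter in $U(\lambda)$ is a torsor under a unipotent group, so it has a $K$-point. A $K$-conjugate of $\lambda$ therefore extends $\theta$.

Steps 1--3 prove everything except the last assertion. Let $\kappa=\bar\kappa$ and $\kot\circ r=0$. The finite group $r(\cG)$ lies in some $\mathcal P_x(\cO_K)$, so $r$ defines a $\mathcal P_x$-torsor over $\cO_{\Ed}$. The special fibre of $\mathcal P_x$ is an extension of a connected reductive group by a split unipotent group. Torsors under such groups over the $C_1$ field $k$ are trivial, by Steinberg's theorem in the form \cite[8.6]{bs}. Hensel's lemma finishes the proof.
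\end{proof}

\begin{rmk}
The criterion extends to every affine $G$. Let $M$ be a Levi factor of $G^\circ$. Then $r$ splits in $G(\cB)$ if and only if it is cohomologous in $G(\Kn)$ to an $M$-valued cocycle satisfying (a) and (b) for $M$.

Only necessity needs proof. Let $b\in G(\cR_L)$ split $r$. The component of $b$ has a $K_L$-point by Corollary~\ref{C:descent}(i), so we may assume that $b\in G^\circ(\cR_L)$. The projection of $r$ to $M$ then splits in $M(\cB)$. It is cohomologous to $r$, because the $\Kn$-points of the unipotent radical form a successive extension of $\mathbb Q$-vector spaces.
\end{rmk}

\section{$G$-$(\phi,\nabla)$-modules over the Robba ring}\label{S:main}

From now on $G$ is an algebraic group over $F$.

\subsection{The case of abelian varieties}

\begin{propo}\label{P:abelian}
Let $A$ be an abelian variety over $F$ and let $(g,X)\in\bB(A,\cR)$. Then $mX=\dlog a$ for some integer $m\ge1$ and some $a\in A(\cR)$.
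\end{propo}
\begin{proof}
Let $g$ be defined on $\sA_\alpha$. Choose a finite Galois extension $F'/F$ over which $A$ has split semistable reduction and which contains an element of absolute value in $[\alpha,1)$. Put $K'=KF'$. It suffices to find $a$ over $\cR\otimes_KK'$, since we can then sum its Galois conjugates.

A power of $\phi\otimes1$ preserves the factor $K'$ of $K\otimes_FF'$. After replacing $\phi$ by this power, we may thus extend it to $K'$ so that it fixes $F'$. It then commutes with the uniformization of $A_{F'}$. For the rest of the proof, $\cR$ and $\Ed$ have coefficients in $K'$.

Put $\fa=\Lie A$, $\mathcal D=\partial(\fa\otimes_F\Ed)$ and $\psi(Y)=\mu\phi(Y)-Y$. The compatibility condition reads $\psi(X)=\dlog g$. The logarithm of $\hat A$ is bounded on each polydisc of radius $<1$ and is invertible near $0$. This has two consequences:
\begin{itemize}
\item[(1)] if $y\colon\sA_\alpha\to\hat A$ has $\|y\|<1$, then $\dlog y=\partial\log y\in\mathcal D$;
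\item[(2)] each element of $\mathcal D$ has a positive integer multiple in $\dlog A(\cR)$.
\end{itemize}

Write $g=a_0+\chi(t)+a_1+a_2$ as in Lemma~\ref{L:cousin}(i). By the maximum principle and (1), $\dlog a_2\in\mathcal D$.

Let $\phi_0$ be the Frobenius lift which agrees with $\phi$ on $K'$ and sends $t$ to $t^q$. The sum $s=-\sum_{j\ge0}\phi_0^j(a_1)$ converges $t$-adically in $\hat A(t\cO_{K'}[[t]])$, and $\phi_0(s)-s=a_1$. For $\alpha$ near $1$ we have
\[\|\phi(s)-\phi_0(s)\|\le\|\phi(t)-t^q\|<1.\]
Hence $\psi(\dlog s)\equiv\dlog a_1$ modulo $\mathcal D$. Since $\chi$ is defined over $F'$, formula \eqref{E:mu} gives $\psi(\dlog\chi(t))\equiv(q-1)\dlog\chi(t)$. Therefore
\[X'=X-\dlog s-\tfrac1{q-1}\dlog\chi(t)\]
satisfies $\psi(X')\in\mathcal D$. By (2), it is enough to show that $X'\in\mathcal D$.

Write $X'=x/t+\partial f$ with $x\in\fa_{K'}$ and $f\in\fa_\cR$. The residue of $\psi(X')dt$ is $q\phi(x)-x$, and it vanishes. As $\phi$ is an isometry, $x=0$. It follows that $\phi(f)-f$ is bounded. By \eqref{E:mu}, there is a constant $C_0$ with
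\[|f|_{\rho^{1/q}}\le\max(|f|_\rho,C_0)\]
for $\rho$ near $1$. Iterating this inequality shows that $f$ is bounded.
\end{proof}

\subsection{Reduction to an affine subgroup}

Let $(g,X)\in\bB(G,\cR)$. The group $\pi_0(G)(\cR)=\pi_0(G)(K)$ is finite, and $\phi$ acts on it bijectively. So $g\phi(g)\cdots\phi^{n-1}(g)$ lies in $G^\circ(\cR)$ for some $n\geq1$. In this subsection we study only $X$, and we may therefore assume that $G$ is connected.

\begin{cons}\label{C:M}
Apply Proposition~\ref{P:abelian} to $A=G/G_\aff$, obtaining $m$ and $a$. Write $y\mapsto\bar y$ for the projection $G\to A$ followed by multiplication by $m$. Its kernel $H$ is affine, and the image $\bar X$ of $X$ equals $\dlog a$. If $G$ is affine, then $H=G$.

Let $Q$ be the left $H$-torsor over $\cR$ of lifts of $a$ to $G$. If $S$ is an \'etale $\cR$-algebra and $y\in Q(S)$, then $\Gamma_y(X)\in\Lie(H)\otimes S$. For $V\in\Rep_F(H)$, the differential modules $(V_S,\partial+\Gamma_y(X))$ are glued by the elements $y'y^{-1}\in H(S)$. They descend to a differential module $M(V)=M_{X,a}(V)$ over $\cR$, which is finite projective and hence free.

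The functor $M$ is an exact tensor functor, and $Q$ is the torsor of tensor isomorphisms from $M$ to $V\mapsto V_\cR$.
\end{cons}

\begin{lem}\label{L:qu}
Each $M(V)$ becomes unipotent over some $\cR_L$.
\end{lem}
\begin{proof}
We have $\phi^*M_{X,a}(V)=M_{\mu\phi(X),\phi(a)}(V)$. Since $\Gamma_{yg^{-1}}(X)=\Gamma_y(\mu\phi(X))$, the map $y\mapsto yg^{-1}$ identifies this module with $M_{X,a'}(V)$, where $a'=\phi(a)-\bar g$.

Now $\dlog a'=\bar X=\dlog a$, so $a'-a\in A(K)$. Lift this point to a central element of $G(K')$, where $K'/K$ has finite degree $d$. Multiplying $y$ by this element does not change $\Gamma_y(X)$. Hence $\phi^*M(V)$ and $M(V)$ become isomorphic over $\cR\otimes_KK'$. Restriction of scalars gives $\phi^*M(V)^{\oplus d}\cong M(V)^{\oplus d}$, and Theorem~\ref{T:pLMT} applies.
\end{proof}

\begin{lem}\label{L:tannaka}
Suppose that $M(V)\otimes\cR_L$ is unipotent for one faithful $V$. Then there are a finite Galois extension $K'/K_L$ and an element $y\in G(\cR_{L,K'})$ such that $\Gamma_y(X)=N'/t$ with $N'\in\fg_{K'}$ nilpotent.
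\end{lem}
\begin{proof}
A faithful representation generates $\Rep_F(H)$, so $M(V)\otimes\cR_L$ is unipotent for every $V$. By Lemma~\ref{L:nil}, $V\mapsto(M(V)\otimes\cR_L)^\nil$ is a fibre functor over $K_L$. It becomes isomorphic to the standard one over a finite Galois extension $K'$.

Extending this isomorphism linearly gives $y\in Q(\cR_{L,K'})$. By construction, $t\partial+t\Gamma_y(X)$ preserves $V_{K'}$ and acts nilpotently on it. Taking $V$ faithful proves the lemma.
\end{proof}

\subsection{The monodromy theorem}

We return to arbitrary $G$. The following lemma removes the extension of constants.

\begin{lem}\label{L:const}
Let $X\in\fg_\cR$ and let $K'/K_L$ be finite Galois. Suppose that $y\in G(\cR_{L,K'})$ satisfies $\Gamma_y(X)=N'/t$ with $N'\in\fg_{K'}$ nilpotent. Then there is $b\in G(\cR_L)$ such that $\Gamma_b(X)=N/t$ with $N\in\fg_{K_L}$ nilpotent.
\end{lem}
\begin{proof}
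For $\gamma\in\Gal(K'/K_L)$ we have $\Gamma_{\gamma(y)}(X)=\gamma(N')/t$. By Lemma~\ref{L:rigid}, the cocycle $y\gamma(y)^{-1}$ has values in $G(K')$. Apply Corollary~\ref{C:descent}(i) to the Robba ring $\cR_L$ over $K_L$. It gives $x\in G(K')$ with $y\gamma(y)^{-1}=x\gamma(x)^{-1}$. Then $b=x^{-1}y$ is Galois invariant, and so is $N=t\Gamma_b(X)=\Ad(x^{-1})N'$.
\end{proof}

For $c\in G(\Kn)$ and nilpotent $N\in\fg_{\Kn}$, put
\[S(c,N)=\big(c\exp(\ell\phi(N)),\,N/t\big).\]
By \eqref{E:mu} we have
\begin{equation}\label{E:ell}
\Gamma_{\exp(\ell\phi(N))}\big(\mu\phi(N/t)\big)=q\phi(N)/t.
\end{equation}
So $S(c,N)$ satisfies the compatibility condition exactly when $N=q\Ad(c)\phi(N)$.

\begin{thm}\label{T:mono}
Let $G$ be an algebraic $F$-group and let $(g,X)\in\bB(G,\cR)$.
\begin{itemize}
\item[(i)] There are a finite separable $L/k$ and $b\in G(\cR_L)$ with $b\cdot(g,X)=S(c,N)$, where $c\in G(K_L)$, the element $N\in\fg_{K_L}$ is nilpotent, and $N=q\Ad(c)\phi(N)$.
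\item[(ii)] The cocycle $r_\gamma=b\gamma(b)^{-1}$ has values in $G(\Kn)$, and its class does not depend on $b$. An extension $L'$ can be used in (i) if and only if $r(I_{L'})=1$. The least degree of such an extension is $\#r(I)$.
\item[(iii)] If $G$ is affine and $V$ is faithful, then $L'$ can be used in (i) if and only if $(V_{\cR_{L'}},\partial+X)$ is unipotent.
\end{itemize}
\end{thm}
\begin{proof}
(i) Lemmas~\ref{L:qu}, \ref{L:tannaka} and~\ref{L:const} give $b\in G(\cR_L)$ with $\Gamma_b(X)=N/t$. For any such $b$, put $c=bg\phi(b)^{-1}\exp(-\ell\phi(N))$. The compatibility condition and \eqref{E:ell} give $\Gamma_c(q\phi(N)/t)=N/t$. By Lemma~\ref{L:rigid}, $c\in G(K_L)$ and $N=q\Ad(c)\phi(N)$.

(ii) By Lemma~\ref{L:rigid}, two choices of $b$ differ on the left by an element of $G(\Kn)$. Each $\gamma(b)$ is such a choice, which proves the first assertion. In particular, $r|_I$ is a homomorphism with finite image, well defined up to conjugation.

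If $L'$ can be used, the corresponding cocycle is trivial on $I_{L'}$, so $r(I_{L'})=1$. Conversely, if $r(I_{L'})=1$, then $b$ is fixed by $I_{L'}$. It therefore lies in $G(\cR_{L',K'})$ for a finite unramified Galois extension $K'/K_{L'}$. Lemma~\ref{L:const} and the proof of (i) show that $L'$ can be used.

Let $I_0=\ker(r|_I)$, which is normal in $\cG$. If $I_{L'}\subset I_0$, then $[L':k]\ge[I:I_0]=\#r(I)$. Equality holds for the fixed field of the product of $I_0$ with a closed complement of $I$ in $\cG$.

(iii) Necessity is clear. For sufficiency, apply Lemma~\ref{L:tannaka} with $H=G^\circ$, where $M(V)=(V_\cR,\partial+X)$, and conclude as in (i).
\end{proof}

\subsection{Comparison with the slope morphism}\label{S:slopes}

Let $G$ be connected reductive. Following \cite{ye}, let $\lambda_g$ be a cocharacter of $G_\cR$ which splits the slope filtrations of the $\phi$-modules $(V_\cR,g\phi)$.

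Take $b,c,N$ as in Theorem~\ref{T:mono}. The relation $N\circ c\phi=q\,c\phi\circ N$ shows that $N$ lowers the slopes of the isocrystal $(V_{K_L},c\phi)$ by $v_\pi(q)$. The increasing filtration of this isocrystal by slopes is therefore stable under $c\exp(\ell\phi(N))\phi$ after tensoring with $\cR_L$, and its graded pieces are pure. So it is the slope filtration of $b\cdot(g,X)$, which is split by $b\lambda_gb^{-1}$. We conclude that
\[\Gamma_b(X)\in\Lie U_{G_{\cR_L}}(-b\lambda_gb^{-1}).\]
This recovers the main theorem of \cite{ye}, with $\lambda_g$ read in the new frame, as in the change of basis which ends the proof given there.

\begin{rmk}
The conjugation by $b$ is not displayed in the statement in \cite{ye}, but it is needed. Let $G=\GL_2$ and $\phi(t)=t^q$. Choose $f\in\cR$ with $\partial f$ unbounded, and put
\[(g,X)=\begin{pmatrix}1&0\\f&1\end{pmatrix}\cdot S\left(\begin{pmatrix}1&0\\0&q\end{pmatrix},\begin{pmatrix}0&1\\0&0\end{pmatrix}\right).\]
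The submodule of slope $0$ is spanned by $v_1=e_1+fe_2$. Suppose that $Y=\Gamma_b(X)$ lies in $\Lie U(-\lambda_g)\otimes\cR_L$. Then $Yv_1=0$ and $Ye_2=hv_1$, where $h\ne0$ by Lemma~\ref{L:rigid}.

The operator $\partial+Y$ has a non-zero horizontal vector $x_1v_1+x_2e_2$. Its coordinates satisfy $\partial x_1=-hx_2$ and $\partial x_2=-x_1\partial f$. Hence $x_1x_2\neq0$ and $h\,\partial f=(\partial x_1/x_1)(\partial x_2/x_2)$. As $\rho\to1$, the Gauss norms of the right side stay bounded, while $|h|_\rho$ stays bounded below. So $\partial f$ is bounded, a contradiction.
\end{rmk}

\subsection{The classification}

\begin{defn}\label{D:data}
A \emph{monodromy datum} is a triple $(c,N,r)$, where $c\in G(\Kn)$, the element $N\in\fg_{\Kn}$ is nilpotent, and $r\colon\cG\to G(\Kn)$ is a cocycle, such that for all $\gamma\in\cG$
\[N=q\Ad(c)\phi(N),\qquad \Ad(r_\gamma)\gamma(N)=N,\qquad r_\gamma\gamma(c)\phi(r_\gamma)^{-1}=c.\]
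These form a groupoid $\mathbf M(G)$. Its morphisms are the elements $x\in G(\Kn)$, where $x$ goes from $(c,N,r)$ to $\big(xc\phi(x)^{-1},\,\Ad(x)N,\,\gamma\mapsto xr_\gamma\gamma(x)^{-1}\big)$.
\end{defn}

For $x\in G(\Kn)$ we have $x\cdot S(c,N)=S(xc\phi(x)^{-1},\Ad(x)N)$. Since $t$ and $\ell$ are fixed by $\cG$, the last two conditions of the definition say that
\begin{equation}\label{E:inv}
r_\gamma\cdot\gamma\big(S(c,N)\big)=S(c,N).
\end{equation}

\begin{thm}\label{T:class}
For every algebraic $F$-group $G$, Theorem~\ref{T:mono} defines a fully faithful functor $\bB(G,\cR)\to\mathbf M(G)$. A datum lies in its essential image if and only if $r$ splits in $G(\En)$, or equivalently in $G(\cB)$. Every object of $\bB(G,\cR)$ is isomorphic to one in $G(\Ed)\times\fg_{\Ed}$.
\end{thm}
\begin{proof}
Choose $b$ for each object $(g,X)$. The pair $(g,X)$ is $\cG$-invariant, so $(c,N,r)$ satisfies \eqref{E:inv}. To a morphism $y\colon(g,X)\to(g',X')$ we attach $x=b'yb^{-1}$. This element is constant by Lemma~\ref{L:rigid}, and it is a morphism of data.

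Conversely, let $x$ be a morphism between the two data. The relation $r'_\gamma=xr_\gamma\gamma(x)^{-1}$ says that $y=(b')^{-1}xb$ is $\cG$-invariant. Hence $y\in G(\cR)$, and $y\cdot(g,X)=(g',X')$. This proves full faithfulness.

For a datum in the essential image, $r$ splits in $G(\cB)$. It then splits in $G(\En)$ by Corollary~\ref{C:descent}(ii). Conversely, let $r_\gamma=\beta\gamma(\beta)^{-1}$ with $\beta\in G(\En)$. The pair $\beta^{-1}\cdot S(c,N)$ is defined over $\En$, and it is $\cG$-invariant by \eqref{E:inv}. It is thus a $G$-$(\phi,\nabla)$-module over $\Ed$ with datum $(c,N,r)$. Full faithfulness now gives the last assertion.
\end{proof}

\begin{exmp}\label{E:PGL}
Let $G=\mathrm{PGL}_2$ and let $L/k$ be a ramified separable quadratic extension. Let $r$ send the non-trivial element of $\Gal(L/k)$ to the class of $\left(\begin{smallmatrix}0&\pi\\1&0\end{smallmatrix}\right)$. Then $(1,0,r)$ is a monodromy datum. Here $\kot$ is the valuation of the determinant modulo $2$, so it does not vanish on $r(I)$. By Theorem~\ref{T:crit}, this datum comes from no object of $\bB(G,\cR)$.
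\end{exmp}

\end{document}
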